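\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\DeclareMathOperator{\de}{d}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\diam}{diam}
\newcommand{\nonM}{\mathrm{non}(\mathcal{M})}
\newcommand{\PFA}{\mathrm{PFA}(\omega_1)}
\newcommand{\con}{{}^{\frown}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defin}{Definition}[section]

\begin{document}

\title{Countable partitions of metric spaces of size $\aleph_1$ and $\aleph_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A metric space $(X;\de)$ is {\em monotone} if there are a linear order on $X$ and a constant $c$ so that $\de(x,y)\leq c\de(x,z)$ whenever $x<y<z$. It is {\em $\sigma$-monotone} if it is a countable union of monotone subspaces. Hru\v{s}\'ak and Zindulka asked whether ZFC proves that some metric space of size $\aleph_1$ is not $\sigma$-monotone. We show that it does not: consistently, every metric space of size $\aleph_1$ is a countable union of bi-Lipschitz copies of ultrametric spaces. This cannot be extended to $\aleph_2$, where we construct in ZFC a space which is not $\sigma$-monotone. We also prove that in the partition theorem of Shelah and Verner for countable metric spaces the cardinal $2^{\aleph_0}$ can be replaced by $\kappa$ if and only if $\kappa\geq\nonM$.
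\end{abstract}

\section{Introduction}

How large must a metric space be if every partition of it into countably many parts is to have a part which is geometrically complicated? We answer two questions of this kind. The first arose in the theory of monotone metric spaces, and the second in an attempt to settle the first by Ramsey theory.

A metric space $(X;\de)$ is {\em $c$-monotone} if it has a linear order so that $x<y<z$ implies $\de(x,y)\leq c\de(x,z)$. It is {\em monotone} if it is $c$-monotone for some $c$, and {\em $\sigma$-monotone} if it is the union of countably many monotone subspaces. Subsets of the line and ultrametric spaces are monotone, while the Euclidean plane is not $\sigma$-monotone. See \cite{NZ} for the basic theory and \cite{Z}, \cite{KMZ} for applications to Hausdorff dimension and to Lipschitz maps onto cubes.

Hru\v{s}\'ak and Zindulka \cite{HZ} studied the least size of a set which is not $\sigma$-monotone. They showed in particular that under Martin's Axiom all subsets of the plane of size less than $2^{\aleph_0}$ are $\sigma$-monotone. Arguments of this kind depend on separability, and the following question is stated in \cite{HZ} and again in \cite{SV}:
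\begin{quote}
Does ZFC prove that there is a metric space of size $\aleph_1$ which is not $\sigma$-monotone?
\end{quote}
The answer is negative. Let $\PFA$ be the Proper Forcing Axiom for partial orders of size at most $\aleph_1$, which is consistent if ZFC is. We prove that under $\PFA$ every metric space of size $\aleph_1$ is a countable union of subspaces which are bi-Lipschitz equivalent to ultrametric spaces, see Theorem~\ref{thm:decomp}. All such spaces are $\sigma$-monotone.

This theorem is sharp in three respects. It is false for $\aleph_2$, however large the continuum is. Martin's Axiom is not sufficient for it. And the distortions of the countably many parts cannot be bounded by a single constant. See Theorem~\ref{thm:final} and Corollary~\ref{cor:unbounded}. In particular the least size of a space which is not $\sigma$-monotone is always $\aleph_1$ or $\aleph_2$, and both values are possible.

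A {\em scaled copy} of a metric space is its image under a map which multiplies all distances by the same positive number. Following Shelah and Verner \cite{SV} we write
\[
\kappa\to(\aleph_0)^1_{\aleph_0}
\]
if for every countably infinite bounded metric space $K$ there is a bounded metric space $Y$ of size $\kappa$ so that every colouring $\chi:Y\to\omega$ is constant on a scaled copy of $K$. They proved this relation for $\kappa=2^{\aleph_0}$. They pointed out that the case $\kappa=\aleph_1$ would answer the question above, expected that case not to be provable, and established a version of it for finite rational ultrametric spaces. We show in ZFC that the relation holds exactly when $\kappa$ is at least $\nonM$, the least size of a non-meagre set of reals, see Theorem~\ref{thm:arrow}.

The proof of Theorem~\ref{thm:decomp} rests on the function which records the distance of a point to the initial intervals of an $\omega_1$-enumeration of the space. We force an uncountable set of initial intervals along which, for every point, the values of this function have gaps at all small scales. These gaps reduce the problem to two partitions of separable spaces. At $\aleph_2$, club guessing produces a space for which no such gaps can be found.

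\section{Notation and basic facts}

Let $(X;\de)$ be a metric space. For $A\subseteq X$ let $\de(x,A)=\inf\{\de(x,a):a\in A\}$, with $\de(x,\emptyset)=\infty$.

For $r>0$, an {\em $r$-chain} of $X$ is a finite sequence of points of $X$ in which consecutive points have distance at most $r$. The {\em $r$-components} of $X$ are the classes of the equivalence relation of being joined by an $r$-chain. The components of a subspace are always formed with chains inside that subspace. The space $X$ is {\em $C$-disconnected} if for every $r>0$ every $r$-component has diameter at most $Cr$. That is, if
\[
\de(x_0,x_k)\leq C\max_{i<k}\de(x_i,x_{i+1})
\]
for all $k\geq1$ and $x_0,\dots,x_k\in X$. It is {\em uniformly disconnected} if it is $C$-disconnected for some $C$. In that case
\[
\de^\ast(x,y)=\inf\{r: x\text{ and }y\text{ lie in the same $r$-component}\}
\]
is an ultrametric with $\de^\ast\leq\de\leq C\de^\ast$. Hence uniformly disconnected spaces are bi-Lipschitz equivalent to ultrametric spaces.

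The next two lemmas are known, see \cite{NZ} and \cite{HZ}. We include the short proofs.

\begin{lem}\label{lem:mon}
Every $C$-disconnected space is $2C$-monotone.
\end{lem}
\begin{proof}
For each $j\in\mathbb{Z}$ order the $2^j$-components linearly. For $x\neq y$ there is a largest $j$ for which $x$ and $y$ lie in different $2^j$-components. Order $x$ and $y$ as those components are ordered. This lexicographic order is linear, and every $2^j$-component is an interval of it. Let $x<y<z$ and $\de(x,z)\leq2^j<2\de(x,z)$. Then $x$ and $z$, and hence all three points, lie in one $2^j$-component. Thus $\de(x,y)\leq C2^j\leq2C\de(x,z)$.
\end{proof}

\begin{lem}\label{lem:cycle}
If the cycle of length $4k$ with its graph metric is $c$-monotone, then $c\geq k$. Hence a space which contains a scaled copy of every finite metric space with rational distances is not monotone.
\end{lem}
\begin{proof}
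The least vertex $a$ and the greatest vertex $b$ divide the cycle into two arcs. One of them has length at least $2k$, and so it contains a vertex $y$ of distance at least $k$ from every vertex of the other arc. The other arc leads from $a$ to $b$ and omits $y$. Hence it contains adjacent vertices $x,z$ with $x<y<z$. Then $k\leq\de(x,y)\leq c$.
\end{proof}

The axiom $\PFA$ states that for every proper partial order $P$ with $|P|\leq\aleph_1$ and every family of at most $\aleph_1$ dense subsets of $P$ there is a filter on $P$ which meets them all. Stronger conditions are smaller. Recall that $P$ is proper if for all sufficiently large regular $\theta$, for a club of countable $M\prec H(\theta)$ and for every $p\in P\cap M$ there is an {\em $M$-generic} $p^\ast\leq p$. This means that for every dense $D\in M$ every $q\leq p^\ast$ is compatible with an element of $D\cap M$. Partial orders with the countable chain condition are proper, and $\PFA$ implies $\mathrm{MA}_{\aleph_1}$.

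A {\em club guessing sequence} on a regular uncountable cardinal $\lambda$ assigns to every $\delta<\lambda$ of cofinality $\omega$ a cofinal set $C_\delta\subseteq\delta$ of order type $\omega$, so that every club of $\lambda$ includes one of the sets $C_\delta$.

We will use the following three theorems.

\begin{thm}[Shelah, {\cite[Chapter III, \S4]{ShP}}]\label{thm:con}
If\/ $\mathrm{ZFC}$ is consistent, then so is $\mathrm{ZFC}+\PFA$.
\end{thm}

\begin{thm}[Shelah, {\cite[Chapter III]{ShC}}, see also \cite{AM}]\label{thm:guess}
There is a club guessing sequence on $\omega_2$.
\end{thm}

\begin{thm}[Miller, Bartoszy\'nski, see {\cite[Section 2.4]{BJ}}]\label{thm:ed}
If $H\subseteq\omega^\omega$ and $|H|<\nonM$, then there is a function $g\in\omega^\omega$ which agrees with each $h\in H$ at only finitely many places.
\end{thm}

\section{Separable spaces and narrow spaces}

In this section we assume $\PFA$. The first lemma is a variant of the Martin's Axiom argument of \cite{HZ}.

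\begin{lem}\label{lem:sep}
Every separable metric space $Z$ with $|Z|\leq\aleph_1$ has a partition into countably many $2$-disconnected subspaces.
\end{lem}
\begin{proof}
Call a finite set $F\subseteq Z$ {\em good} if
\[
\de(w_0,w_k)<2\max_{i<k}\de(w_i,w_{i+1})
\]
for all $w_0,\dots,w_k\in F$ with $w_0\neq w_k$. Let $Q$ be the set of finite partial functions from $Z$ to $\omega$ all of whose fibres are good, ordered by reverse inclusion. Then $|Q|\leq\aleph_1$. We verify the countable chain condition.

Only finitely many distances occur in the domain of a condition $q$. Hence there is a rational $\delta>0$ so that distinct points of $\dom(q)$ have distance at least $3\delta$ and
\begin{equation}\label{eq:slack}
\de(w_0,w_k)+6\delta<2\max_{i<k}\de(w_i,w_{i+1})
\end{equation}
for all sequences in a fibre of $q$ with $w_0\neq w_k$. The finite powers of $Z$ are separable. Therefore every uncountable subset of $Q$ contains two different conditions $q,q'$ with the same $\delta$ and with enumerations $(x_i;i<n)$ and $(y_i;i<n)$ of their domains so that $q(x_i)=q'(y_i)$ and $\de(x_i,y_i)<\delta$ for all $i<n$.

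Points in different pairs $\{x_i,y_i\}$ have distance greater than $\delta$. In particular these pairs are disjoint and $q\cup q'$ is a function. Let $\pi(x_i)=\pi(y_i)=x_i$. Let $w_0,\dots,w_k$ be a sequence in a fibre of $q\cup q'$ with $w_0\neq w_k$, and let $s=\max_{i<k}\de(w_i,w_{i+1})$. If $\pi(w_0)\neq\pi(w_k)$, then (\ref{eq:slack}) applied to the points $\pi(w_i)$ gives
\[
\de(w_0,w_k)\leq\de(\pi(w_0),\pi(w_k))+2\delta<2(s+2\delta)-6\delta+2\delta=2s.
\]
If $\pi(w_0)=\pi(w_k)$, then $0<\de(w_0,w_k)<\delta$. The first point of the sequence different from $w_0$ is either $w_k$ or belongs to another pair. In both cases $s\geq\de(w_0,w_k)$. Hence the fibres of $q\cup q'$ are good, and $q$ and $q'$ are compatible.

For $z\in Z$ the set of conditions with $z$ in their domain is dense, because $z$ can be given a new value. The union of a filter meeting these sets is a function from $Z$ to $\omega$. Every finite subset of one of its fibres is good, so the fibres are $2$-disconnected.
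\end{proof}

\begin{cor}\label{cor:sep}
Let $X$ be a metric space with $|X|\leq\aleph_1$ and $\varphi$ a $1$-Lipschitz map of $X$ into a separable metric space. Then $X$ has a partition into countably many subspaces $Y$ so that $\diam\varphi[A]\leq2r$ for every $r>0$ and every $r$-component $A$ of $Y$.
\end{cor}
\begin{proof}
Apply Lemma~\ref{lem:sep} to $\varphi[X]$ and take preimages. The image of an $r$-chain is an $r$-chain.
\end{proof}

\begin{defin}
A metric space is {\em narrow} if there is a constant $C$ so that, for every $r>0$, every $r$-component is a union of countably many sets of diameter at most $Cr$.
\end{defin}

The map in the next proof is of the kind used by Aharoni \cite{Ah} to embed separable metric spaces into $c_0$. Here different components share the same coordinates.

\begin{lem}\label{lem:narrow}
Let $X$ be narrow with $|X|\leq\aleph_1$ and $\diam X<1$. Then $X$ is a union of countably many uniformly disconnected subspaces.
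\end{lem}
\begin{proof}
Let $C$ witness that $X$ is narrow. Let $j\in\omega$ and $r=2^{-j}$. In every $r$-component $A$ of $X$ choose points $z_0,z_1,\dots$, not necessarily different, so that every point of $A$ has distance at most $Cr$ from one of them. For $x\in A$ and $n\in\omega$ let
\[
\varphi_{j,n}(x)=\max\Bigl\{0,\ \min\bigl\{r,\ (C+2)r-\de(x,z_n),\ \de(x,\{z_i:i<n\})-Cr\bigr\}\Bigr\}.
\]
This defines a function $\varphi_{j,n}:X\to[0,r]$ which is $1$-Lipschitz on every $r$-component. Points in different $r$-components have distance greater than $r$, so it is $1$-Lipschitz on $X$. If $\de(x,z_i)\leq Cr$, then $\varphi_{j,n}(x)=0$ for all $n>i$. Hence $\varphi=(\varphi_{j,n})$ is a $1$-Lipschitz map of $X$ into the separable space $c_0(\omega\times\omega)$.

Let $Y$ be one of the subspaces supplied by Corollary~\ref{cor:sep}, and let $x$ and $y$ lie in the same $s$-component of $Y$. If $s\geq\frac12$, then $\de(x,y)\leq2s$. Otherwise choose $j\in\omega$ so that $r=2^{-j}$ satisfies $2s<r\leq4s$. The points $x$ and $y$ lie in the same $r$-component of $X$. Let $z_0,z_1,\dots$ be the points chosen in it and let $n$ be least with $\de(x,z_n)\leq(C+1)r$. Then $\varphi_{j,n}(x)=r$, hence $\varphi_{j,n}(y)\geq r-2s>0$, hence $\de(y,z_n)<(C+2)r$. It follows that
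\[
\de(x,y)\leq(2C+3)r\leq(8C+12)s.
\]
Thus $Y$ is $(8C+12)$-disconnected.
\end{proof}

\section{The gap theorem}\label{sect:gap}

Let $X=\{x_\xi:\xi<\omega_1\}$ be a metric space with $\diam X<1$. Repetitions in the enumeration are allowed. Let $X_\gamma=\{x_\xi:\xi<\gamma\}$.

\medskip
For $x\in X$ and $0<\gamma<\omega_1$ let $\rank(x,\gamma)=\de(x,X_\gamma)$. The {\em level} $\ell_x(\gamma)$ is the number $j\in\omega$ with
\[
2^{-j-1}\leq\rank(x,\gamma)<2^{-j},
\]
and is $\omega$ if $\rank(x,\gamma)=0$. Note that $\ell_x(\gamma)\geq j$ if and only if some point of $X_\gamma$ has distance less than $2^{-j}$ from $x$. Hence $\ell_x$ is non-decreasing, and it is {\em continuous}: for limit $\gamma$ we have $\ell_x(\gamma)=\sup\{\ell_x(\beta):0<\beta<\gamma\}$. Also $\ell_x(\gamma)=\omega$ if $x\in X_\gamma$.

We want an uncountable set of ordinals on which every function $\ell_x$ eventually omits one of any two consecutive values. The following partial order is related to the finite condition forcings of Baumgartner and Shelah which destroy club guessing on $\omega_1$, see \cite{Ba} and \cite{ShP}.

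\begin{defin}
Let $P$ be the set of pairs $p=(a_p,N_p)$, where $a_p$ is a finite subset of $\omega_1\setminus\{0\}$ and $N_p$ is a finite partial function from $X$ to $\omega$, so that for every $x\in\dom(N_p)$:
\begin{equation}\label{eq:cond}
\text{there is no integer $j\geq N_p(x)$ with $\{j,j+1\}\subseteq\ell_x[a_p]$.}
\end{equation}
Let $q\leq p$ if $a_p\subseteq a_q$ and $N_p\subseteq N_q$.
\end{defin}

\begin{lem}\label{lem:proper}
The partial order $P$ is proper.
\end{lem}
\begin{proof}
Let $M\prec H(\theta)$ be countable and contain $P$, the metric and the enumeration of $X$. Let $\alpha=M\cap\omega_1$. Then $X\cap M=X_\alpha$, and hence
\begin{equation}\label{eq:above}
\ell_x(\xi)=\omega\quad\text{for all $x\in X\cap M$ and $\alpha\leq\xi<\omega_1$.}
\end{equation}
Let $p\in P\cap M$. It follows from (\ref{eq:above}) that $p^\ast=(a_p\cup\{\alpha\},N_p)$ is a condition. We show that it is $M$-generic. Let $D\in M$ be dense and $q\leq p^\ast$. By strengthening $q$ we may assume that $q\in D$.

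Let $q_0=(a_q\cap\alpha,\,N_q\restriction X_\alpha)$, a condition in $M$. For every $\beta<\omega_1$ there is a condition $p_\beta\in D$ with
\[
p_\beta\leq q_0\quad\text{and}\quad a_{p_\beta}\setminus a_{q_0}\subseteq[\beta,\omega_1).
\]
For otherwise there would be a counterexample $\beta$ in $M$, while $q$ is such a condition for every $\beta<\alpha$. Choose the sequence $(p_\beta;\beta<\omega_1)$ in $M$. The set $C$ of limit ordinals $\gamma$ so that $a_{p_\beta}\subseteq\gamma$ for all $\beta<\gamma$ is then a club of $\omega_1$ which belongs to $M$. Hence $C\cap\alpha$ is cofinal in $\alpha$.

Call $x\in\dom(N_q)$ {\em settled} if $\ell_x(\xi)=\ell_x(\alpha)$ for some $\xi<\alpha$. By continuity, if $x$ is not settled, then the values of $\ell_x$ below $\alpha$ are finite and unbounded. As $\dom(N_q)$ is finite there is $0<\beta_0<\alpha$ so that:
\begin{enumerate}
\item If $x$ is settled, then $\ell_x$ is constant on $[\beta_0,\alpha]$.
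\item If $x$ is not settled, then $\ell_x(\beta_0)\geq j+2$ for every finite $j\in\ell_x[a_q]$.
\end{enumerate}
Choose $\gamma\in C$ with $\beta_0<\gamma<\alpha$. For $x$ not settled $\ell_x(\gamma)$ is finite. Using continuity again, choose $\beta$ with $\beta_0\leq\beta<\gamma$ so that $\ell_x$ is constant on $[\beta,\gamma]$ for all $x\in\dom(N_q)$. Let $q'=p_\beta$. Then $q'\in D\cap M$ and $a_{q'}\setminus a_q\subseteq[\beta,\gamma)$.

We claim that $(a_q\cup a_{q'},\,N_q\cup N_{q'})$ is a condition. Its second component is a function, because $N_{q'}$ extends $N_q\restriction X_\alpha$ and $\dom(N_{q'})\subseteq X_\alpha$. It remains to check (\ref{eq:cond}).

Let $x\in\dom(N_{q'})$. The elements of $a_q\setminus a_{q'}$ are at least $\alpha$. According to (\ref{eq:above}) they add no finite value to $\ell_x[a_{q'}]$.

Let $x\in\dom(N_q)$. The elements of $a_{q'}\setminus a_q$ add at most the single value $\ell_x(\gamma)$ to $\ell_x[a_q]$. If $x$ is settled, this value is $\ell_x(\alpha)$, which is already present because $\alpha\in a_q$. If $x$ is not settled, it exceeds every finite element of $\ell_x[a_q]$ by at least $2$.

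In no case is a new pair of consecutive levels created. Hence $q$ and $q'$ are compatible.
\end{proof}

\begin{thm}\label{thm:gap}
Assume $\PFA$. Then there are an uncountable set $E\subseteq\omega_1\setminus\{0\}$ and a function $N:X\to\omega$ so that $\{j,j+1\}\not\subseteq\ell_x[E]$ for every $x\in X$ and every integer $j\geq N(x)$.
\end{thm}
\begin{proof}
For $\beta<\omega_1$ the set of $p\in P$ with $a_p\not\subseteq\beta$ is dense, because any $\gamma>\beta$ with $\dom(N_p)\subseteq X_\gamma$ can be added to $a_p$. For $x\in X$ the set of $p$ with $x\in\dom(N_p)$ is dense, because a new point $x$ can be given a value larger than all finite elements of $\ell_x[a_p]$. As $|P|=\aleph_1$, Lemma~\ref{lem:proper} provides a filter $G$ which meets all of these sets. Let $E=\bigcup_{p\in G}a_p$ and $N=\bigcup_{p\in G}N_p$. A failure of the assertion would involve one point and two ordinals, and so would contradict (\ref{eq:cond}) for a single $p\in G$.
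\end{proof}

\section{The decomposition theorem}

Assume $\PFA$. Let $X$ be as in Section~\ref{sect:gap}, and let $E$ and $N$ be given by Theorem~\ref{thm:gap}.

\medskip
The gaps of different points may occur at different scales. We deal with this by observing that the set of all ranks of a point, with the ordinals forgotten, is an element of a separable space.

\begin{lem}\label{lem:tonarrow}
The space $X$ is a union of countably many narrow subspaces.
\end{lem}
\begin{proof}
For $x\in X$ define $g_x\in C[0,1]$ by
\[
g_x(t)=\inf\{|t-\rank(x,\gamma)|:\gamma\in E\}.
\]
The map $x\mapsto g_x$ is $1$-Lipschitz for the supremum norm, because each function $\rank(\,\cdot\,,\gamma)$ is $1$-Lipschitz. Apply Corollary~\ref{cor:sep} to this map and subdivide the parts according to the value of $N$. Let $Y$ be one of the resulting subspaces and $n$ the value of $N$ on $Y$. We show that $Y$ is narrow with constant $2^{n+7}$.

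Let $A$ be an $r$-component of $Y$ and $x\in A$. Then $\|g_y-g_x\|\leq2r$ for all $y\in A$. Let $k\in\mathbb{Z}$ with $32r\leq2^{-k}<64r$. If $k<n$, then $\diam A<1<2^{n+6}r$ and there is nothing more to prove.

Let $k\geq n$. There is $j\in\{k,k+1\}$ with $j\notin\ell_x[E]$. Let $t$ be the midpoint of the interval $[2^{-j-1},2^{-j})$. Then $t<64r$ and $g_x(t)\geq2^{-j-2}\geq4r$. Hence $g_y(t)\geq2r$ for all $y\in A$, that is
\begin{equation}\label{eq:wall}
|\rank(y,\gamma)-t|\geq2r\quad\text{for all $y\in A$ and $\gamma\in E$.}
\end{equation}
As $E$ is uncountable, there is $\gamma\in E$ with $x\in X_\gamma$. The function $\rank(\,\cdot\,,\gamma)$ is zero at $x$ and changes by at most $r$ in each step of an $r$-chain. According to (\ref{eq:wall}) it cannot pass the value $t$ along an $r$-chain in $A$. Hence every point of $A$ has distance less than $64r$ from the countable set $X_\gamma$. It follows that $A$ is a union of countably many sets of diameter at most $128r$.
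\end{proof}

\begin{thm}\label{thm:decomp}
Assume $\PFA$. Then every metric space of size at most $\aleph_1$ is a union of countably many uniformly disconnected subspaces. Hence it is a countable union of bi-Lipschitz copies of ultrametric spaces, and it is $\sigma$-monotone.
\end{thm}
\begin{proof}
Every metric space is a countable union of bounded subspaces, and uniform disconnectedness is not affected by scaling. So we may assume that the space is not empty and has diameter less than $1$. Now apply Lemma~\ref{lem:tonarrow}, then Lemma~\ref{lem:narrow} to each of the narrow subspaces, and finally Lemma~\ref{lem:mon}.
\end{proof}

\section{Colouring spaces of ladders}

From here on we work in ZFC. Let $\lambda$ be a regular uncountable cardinal and $W_\lambda$ the set of subsets of $\lambda$ of order type at most $\omega$. We identify these sets with their increasing enumerations.

\medskip
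For $L\geq1$ let $\varepsilon_L=1/(L+1)!$. Let $r_0>r_1>\dots$ enumerate the numbers $t\varepsilon_L$ for integers $1\leq t\leq L$, and let $r_\omega=0$. Because $(L+1)\varepsilon_{L+1}<\varepsilon_L$, there is for every $L$ an index $i_L$ with
\[
r_{i_L+t}=(L-t)\varepsilon_L\quad\text{for $0\leq t<L$.}
\]
For $C,C'\in W_\lambda$ and $\xi<\lambda$ let
\[
u_C(\xi)=r_{|C\cap\xi|}\qquad\text{and}\qquad\rho(C,C')=\sup_{\xi<\lambda}|u_C(\xi)-u_{C'}(\xi)|.
\]
Then $\rho$ is a bounded metric on $W_\lambda$. It is a weighted version of the interlacing metrics, see \cite{Ro} and \cite{Ka}.

\begin{defin}
Let $S\subseteq W_\lambda$. A finite increasing sequence $\sigma$ in $\lambda$ is {\em $0$-extendible into $S$} if it is an initial segment of an element of $S$. It is {\em $(l+1)$-extendible into $S$} if the set of $\beta$ for which $\sigma\con\beta$ is $l$-extendible into $S$ is unbounded in $\lambda$.
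\end{defin}

Shelah and Verner use such a hierarchy for ultrametric spaces in \cite{SV}. To obtain arbitrary metrics we lower values one point and one unit at a time while preserving extendibility, a device used for ranks of Kat\v{e}tov functions by Sauer \cite{Sa}.

\begin{lem}\label{lem:lower}
Let $F$ be a finite metric space with integer distances, and let $h\geq f$ be $1$-Lipschitz functions from $F$ to $\mathbb{Z}$. Then one can pass from $h$ to $f$ through $1$-Lipschitz functions, in each step lowering one value by $1$.
\end{lem}
\begin{proof}
If $h\neq f$, choose among the points $z$ with $h(z)>f(z)$ one for which $h(z)$ is largest, and lower its value. We only have to check that $h(w)-h(z)+1\leq\de(w,z)$ for $w\neq z$. If $h(w)>f(w)$, then $h(w)\leq h(z)$ and the left side is at most $1$. Otherwise $h(w)=f(w)\leq f(z)+\de(w,z)\leq h(z)-1+\de(w,z)$. Now repeat.
\end{proof}

\begin{lem}\label{lem:copy}
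For every finite metric space $F$ with rational distances there is a number $L$ with the following property. If $S\subseteq W_\lambda$ and some sequence of length $i_L$ is $(L-1)$-extendible into $S$, then $S$ contains a scaled copy of $F$.
\end{lem}
\begin{proof}
Scale $F=\{a_1,\dots,a_n\}$ so that its non-zero distances are integers between $2$ and some $m$, and let $L=mn+2$. The functions
\[
L,\quad L-m+\de(\,\cdot\,,a_1),\quad L-m,\quad L-2m+\de(\,\cdot\,,a_2),\quad L-2m,\quad\dots,\quad L-nm=2
\]
are $1$-Lipschitz on $F$ and form a non-increasing sequence. Using Lemma~\ref{lem:lower}, refine it to a sequence $h_0=L,h_1,\dots,h_s=2$ of $1$-Lipschitz functions in which every step lowers one value by $1$. For all $z,w\in F$ we have
\begin{equation}\label{eq:attain}
\max_{k\leq s}|h_k(z)-h_k(w)|=\de(z,w).
\end{equation}
Continue with $n$ further steps $h_{s+1},\dots,h_{s+n}$ which lower the values, one at a time, from $2$ to $1$.

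Let $\sigma$ have length $i_L$ and be $(L-1)$-extendible into $S$. We construct a sequence $\sigma_z$ for each $z\in F$, beginning with $\sigma_z=\sigma$, so that after step $k$ the sequence $\sigma_z$ is $(h_k(z)-1)$-extendible into $S$. If step $k$ lowers the value at $z$, append to $\sigma_z$ an ordinal $\beta_k$ which preserves this requirement and is larger than all ordinals used so far in any of the sequences. This is possible by the definition of extendibility. The other sequences remain unchanged. After step $s+n$ every $\sigma_z$ is an initial segment of some $C_z\in S$.

Write $u_z$ for $u_{C_z}$. For $\xi\leq\beta_1$ the value $u_z(\xi)$ does not depend on $z$. Let $1\leq k\leq s$ and $\beta_k<\xi\leq\beta_{k+1}$. Every sequence receives a further entry after step $k$, and this entry is at least $\beta_{k+1}$. Hence $C_z\cap\xi$ consists of the $i_L+L-h_k(z)$ ordinals in $\sigma_z$ after step $k$, and $u_z(\xi)=h_k(z)\varepsilon_L$. Finally, for $\xi>\beta_{s+1}$ all values $u_z(\xi)$ lie in $[0,2\varepsilon_L]$. As the non-zero distances of $F$ are at least $2$, it follows from (\ref{eq:attain}) that $\rho(C_z,C_w)=\varepsilon_L\de(z,w)$ for all $z,w\in F$.
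\end{proof}

\begin{thm}\label{thm:ladder}
Let $(C_\delta)$ be a club guessing sequence on $\lambda$ and $Y\subseteq W_\lambda$ the set of its terms. Then $|Y|=\lambda$, and for every colouring $\chi:Y\to\omega$ one of the colour classes contains a scaled copy of every finite metric space with rational distances. In particular $Y$ is not $\sigma$-monotone.
\end{thm}
\begin{proof}
Let $S_n=\chi^{-1}(n)$, and let $B(\sigma,l,n)$ be the set of $\beta$ for which $\sigma\con\beta$ is $l$-extendible into $S_n$. As $\lambda$ is regular and uncountable, there is a club $E\subseteq\lambda$ with the following property: if $\gamma\in E$, all entries of $\sigma$ are less than $\gamma$ and $B(\sigma,l,n)$ is bounded in $\lambda$, then $B(\sigma,l,n)\subseteq\gamma$.

Choose $\delta$ with $C_\delta\subseteq E$ and let $n=\chi(C_\delta)$. We show by induction on $l$ that every finite initial segment $\sigma$ of $C_\delta$ is $l$-extendible into $S_n$. This is clear for $l=0$. Assume it for $l$, and let $\gamma$ be the element of $C_\delta$ which follows $\sigma$. Then $\gamma\in B(\sigma,l,n)$. Since $\gamma\in E$, the set $B(\sigma,l,n)$ is unbounded, and $\sigma$ is $(l+1)$-extendible into $S_n$.

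The theorem now follows from Lemma~\ref{lem:copy} and Lemma~\ref{lem:cycle}.
\end{proof}

\begin{cor}\label{cor:unbounded}
There is a metric space of size $\aleph_1$ which, for every $c$, fails to be a countable union of $c$-monotone subspaces.
\end{cor}
\begin{proof}
Let $Y\subseteq W_{\omega_1}$ be the set of finite subsets of $\omega_1$, and let $Y=\bigcup_{n\in\omega}S_n$. Every finite increasing sequence is $0$-extendible into some $S_n$. As $\omega_1$ is not a countable union of bounded sets, induction on $l$ shows that every such sequence is $l$-extendible into some $S_n$. According to Lemma~\ref{lem:copy}, every cycle has a scaled copy in one of the sets $S_n$. Apply Lemma~\ref{lem:cycle}.
\end{proof}

\section{Copies of countable spaces}

Theorem~\ref{thm:ladder} gives monochromatic copies of finite spaces. For countably infinite spaces the relevant cardinal is $\nonM$. A metric space is {\em chain connected} if for every $r>0$ it has only one $r$-component.

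\medskip
The first lemma is a Baire category version of the argument of Shelah and Verner \cite{SV}.

\begin{lem}\label{lem:upper}
For every countably infinite bounded metric space $K$ there is a bounded metric space $Y$ of size $\nonM$ so that every colouring $\chi:Y\to\omega$ is constant on a scaled copy of $K$.
\end{lem}
\begin{proof}
Let $(z_k;k\in\omega)$ enumerate $K$ without repetitions. We may assume that $\diam K\leq1$. Let $U\subseteq[0,1]^K$ be the smallest set which contains the functions $\de(z_k,\,\cdot\,)$ and is closed under finite minima and under the operations
\[
f\mapsto\min\{1,\ f+2^n\de(z_i,z_k)\}\qquad(n,i,k\in\omega).
\]
Then $U$ is countably infinite. On $U^\omega$ we use the metric
\[
\rho(a,b)=\sup_{n\in\omega}2^{-n}\|a(n)-b(n)\|_\infty.
\]
Topological terms, however, will refer to the product of the discrete topologies on $U$, in which $U^\omega$ is homeomorphic to the Baire space. Let $Y\subseteq U^\omega$ be a non-meagre set of size $\nonM$.

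For any $\chi:Y\to\omega$ some colour class $S$ is non-meagre. Hence there are $N\in\omega$ and $\sigma\in U^N$ so that every finite extension of $\sigma$ is an initial segment of an element of $S$. We choose recursively points $a_k\in S$ extending $\sigma$, with $a_k(N)=\de(z_k,\,\cdot\,)$ and
\begin{equation}\label{eq:lip}
\|a_k(n)-a_i(n)\|_\infty\leq2^{n-N}\de(z_k,z_i)\quad\text{for all $i<k$ and $n>N$.}
\end{equation}
There is no difficulty for $k=0$. For $k>0$ choose $n_k>N$ with $2^{n_k-N}\de(z_k,z_i)\geq1$ for all $i<k$. Then (\ref{eq:lip}) imposes no restriction for $n\geq n_k$. For $N<n<n_k$ prescribe
\[
a_k(n)=\min_{i<k}\ \min\{1,\ a_i(n)+2^{n-N}\de(z_k,z_i)\}\in U.
\]
This is the usual Lipschitz extension formula. It satisfies (\ref{eq:lip}) by the triangle inequality and by (\ref{eq:lip}) for the earlier points. Only finitely many coordinates have been prescribed, so $a_k$ can be found in $S$. Now $\rho(a_k,a_i)=2^{-N}\de(z_k,z_i)$, the supremum being attained at $n=N$.
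\end{proof}

The next proof uses the sets from Stone's proof that metric spaces are paracompact \cite{St}. Colouring by thin rings is also the method by which chain connected countable spaces are shown to be divisible in \cite{DLPS}.

\begin{lem}\label{lem:lowerbound}
Every metric space $Y$ with $|Y|<\nonM$ has a colouring $\chi:Y\to\omega$ which is not constant on any chain connected subspace with more than one point.
\end{lem}
\begin{proof}
Well-order $Y$. For $j,n\in\omega$ and $z\in Y$ let
\[
V_{j,n}(z)=\{y\in Y:\de(y,z)\leq2^{-j}-2^{-n}\text{ and }\de(y,z')\geq2^{-j}\text{ for all }z'<z\},
\]
and let $D_{j,n}=\bigcup_{z\in Y}V_{j,n}(z)$. For $z\neq z'$, points of $V_{j,n}(z)$ and of $V_{j,n}(z')$ have distance at least $2^{-n}$. For every $j$ we have $Y=\bigcup_nD_{j,n}$, as one sees by taking for $y\in Y$ the first $z$ with $\de(y,z)<2^{-j}$.

For every $n$ choose pairwise disjoint non-empty open intervals $J_{n,m}\subseteq(0,2^{-n-2})$, $m\in\omega$. For $y\in Y$ let $h_y(j,n)$ be the number $m$ with $\de(y,D_{j,n})\in J_{n,m}$, and $0$ if there is no such number. According to Theorem~\ref{thm:ed} there is $g:\omega\times\omega\to\omega$ which agrees with each $h_y$ at only finitely many places. Let $\chi(y)$ be the least $i$ so that $h_y(j,n)\neq g(j,n)$ for all $j\geq i$ and all $n$.

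Assume that $\chi$ has constant value $i$ on a chain connected subspace $Z$ containing points $y_0\neq y_1$. Choose $j\geq i$ with $\de(y_0,y_1)>2^{2-j}$, and then $n$ and $z$ with $y_0\in V:=V_{j,n}(z)$. Then $n\geq j$ and $\diam V\leq2^{1-j}$. Hence $\de(y_0,V)=0$ and $\de(y_1,V)>2^{-n-2}$. A sufficiently fine chain from $y_0$ to $y_1$ in $Z$ therefore contains a point $y$ with $\de(y,V)\in J_{n,g(j,n)}$. The other sets $V_{j,n}(z')$ are further away from $y$ than $V$, so $\de(y,D_{j,n})=\de(y,V)$. Thus $h_y(j,n)=g(j,n)$, contradicting $\chi(y)=i$.
\end{proof}

\begin{thm}\label{thm:arrow}
The relation $\kappa\to(\aleph_0)^1_{\aleph_0}$ holds if and only if $\kappa\geq\nonM$. In particular $\aleph_1\to(\aleph_0)^1_{\aleph_0}$ is equivalent to $\nonM=\aleph_1$.
\end{thm}
\begin{proof}
If $\kappa\geq\nonM$, enlarge the space of Lemma~\ref{lem:upper} to a bounded space of size $\kappa$. If $\kappa<\nonM$, then Lemma~\ref{lem:lowerbound} shows that the relation fails for $K=\mathbb{Q}\cap[0,1]$, all of whose scaled copies are chain connected.
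\end{proof}

\section{The smallest space which is not $\sigma$-monotone}

Let $\mathfrak{n}$ be the least size of a metric space which is not $\sigma$-monotone.

\begin{thm}\label{thm:final}
The cardinal $\mathfrak{n}$ is $\aleph_1$ or $\aleph_2$. If\/ $\mathrm{ZFC}$ is consistent, then each of the two values is consistent with $\mathrm{ZFC}+\mathrm{MA}_{\aleph_1}$. In particular the existence of a metric space of size $\aleph_1$ which is not $\sigma$-monotone is independent of\/ $\mathrm{ZFC}$.
\end{thm}
\begin{proof}
Countable spaces are $\sigma$-monotone, and $\mathfrak{n}\leq\aleph_2$ follows from Theorem~\ref{thm:guess} and Theorem~\ref{thm:ladder}.

Under $\PFA$ we have $\mathrm{MA}_{\aleph_1}$ and, according to Theorem~\ref{thm:decomp}, $\mathfrak{n}=\aleph_2$. This is consistent by Theorem~\ref{thm:con}.

For the other value start with a model of $\diamondsuit$, which implies that there is a club guessing sequence on $\omega_1$, and force $\mathrm{MA}_{\aleph_1}$ with a partial order satisfying the countable chain condition. Every club of $\omega_1$ in the extension includes a club of the ground model. Hence the sequence still guesses clubs, and Theorem~\ref{thm:ladder} gives $\mathfrak{n}=\aleph_1$.
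\end{proof}

\end{document}
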